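\documentclass[12pt]{amsart}

\usepackage{mathrsfs, amssymb, amsthm, amsfonts, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sep}{\mathrm{sep}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
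\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title{A Jordan--Tits alternative for Severi--Brauer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a non-trivial Severi--Brauer surface over an arbitrary field.
We show that every group of birational automorphisms of $S$, finite or infinite,
has either a non-abelian free subgroup or a normal abelian subgroup of index $1$ or~$3$.
The index $3$ is needed for every~$S$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Severi--Brauer surface} over a field $\KK$ is a twisted form of $\PP^2$.
It is \emph{non-trivial} if it has no $\KK$-points. Such a surface $S$ comes from a central
division algebra $A$ of dimension~$9$, and $\Aut(S)\cong A^*/\KK^*$; see~\cite{GS} for the general theory.
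The group $\Bir(S)$ of birational automorphisms is much larger than $\Aut(S)$.
Nevertheless, Shramov found that its finite subgroups are very restricted.

\begin{theorem}[{\cite[Theorem~1.2]{Shramov}}]\label{theorem:Shramov}
Suppose that $\KK$ has characteristic zero and $S$ is non-trivial.
Then every finite subgroup of $\Bir(S)$ has odd order and has a normal abelian subgroup of
index $1$ or~$3$. If all roots of unity lie in $\KK$, then every finite subgroup is abelian of order dividing~$27$.
\end{theorem}

Shramov later showed that non-abelian finite subgroups occur over suitable fields~\cite{Shramov-nonabelian},
and listed all the finite groups that occur in characteristic zero~\cite{Shramov-classification}.
Vikulova settled the case $\KK=\QQ$ in~\cite{Vikulova}.
Sonina described finite subgroups of $\Aut(S)$ in all characteristics~\cite{Sonina-Aut}, and finite subgroups of $\Bir(S)$
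in characteristic different from~$3$, see~\cite{Sonina-Bir}.

In this paper we show that finiteness is not the reason for Theorem~\ref{theorem:Shramov}.
A group with an abelian subgroup of finite index cannot contain a non-abelian free group,
and for subgroups of $\Bir(S)$ this turns out to be the only obstruction.

\begin{theorem}\label{theorem:main}
Let $\KK$ be any field, let $S$ be a non-trivial Severi--Brauer surface over~$\KK$,
and let $G$ be any subgroup of $\Bir(S)$.
\begin{itemize}
\item[(i)] No non-trivial element of $G$ is conjugate to its inverse.

\item[(ii)] Either $G$ contains a non-abelian free group, or $G$ has a normal abelian subgroup of index $1$ or~$3$.

\item[(iii)] Suppose that $\operatorname{char}\KK\neq 3$ and all roots of unity lie in $\KK$.
If all elements of $G$ have finite order, then $G$ is abelian of order dividing~$27$.
\end{itemize}
\end{theorem}

For a finite group, property~(i) is equivalent to having odd order.
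So each assertion of Theorem~\ref{theorem:Shramov} is a special case of the corresponding assertion
of Theorem~\ref{theorem:main}. Assertion~(ii) applies, for instance, to all solvable subgroups,
all amenable subgroups, and all subgroups satisfying a non-trivial law; finite generation is not assumed.
The index~$3$ is needed for \emph{every} surface $S$, and the condition on the characteristic in~(iii)
cannot be dropped, see Example~\ref{example:sharp}.

Theorem~\ref{theorem:main}(ii) is also a sharp form of the Tits alternative.
For the plane Cremona group over~$\mathbb{C}$ this alternative is due to Cantat~\cite{Cantat} in the finitely generated case
and to Urech~\cite{Urech} in general; see also \cite{Deserti} for solvable subgroups and \cite{LPU} for results over arbitrary fields.
There the conclusion is only that the group is virtually solvable, and ``solvable'' cannot be replaced by ``abelian''.

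We deduce Theorem~\ref{theorem:main} from the following description.

\begin{theorem}\label{theorem:structure}
Let $S$ be a non-trivial Severi--Brauer surface over a field $\KK$, and let $G\subset\Bir(S)$
be a subgroup without non-abelian free subgroups. Then one of the following holds.
\begin{itemize}
\item[(a)] The group $G$ is conjugate to a subgroup of $\Aut(S)=A^*/\KK^*$ that normalizes a cubic subfield of $A$.

\item[(b)] The group $G$ embeds into $\mumu_3^3$.

\item[(c)] There is a central subgroup $N\subset G$ that embeds into $\mumu_3^2$, and either
$G\cong N\times\ZZ$, or $G/N\cong\ZZ^2$, or $G\cong N\times(\ZZ^2\rtimes\mumu_3)$.
\end{itemize}
\end{theorem}

We do not determine which of the groups in~(c) occur for a given $S$.
Our method is two-dimensional, and we do not know whether Theorem~\ref{theorem:main}(ii)
holds with index $p$ for non-trivial Severi--Brauer varieties of dimension $p-1$, where $p\ge 5$ is prime,
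even for finite groups.

As in~\cite{Cantat}, the proof uses the action on a hyperbolic space built from Manin's limit of Picard groups~\cite{Manin}.
We build this space over $\KK$, from Galois-invariant divisor classes on regular, possibly non-smooth, surfaces.
Two features then distinguish $S$ from $\PP^2$: the degrees of all closed points are divisible by~$3$, and
the action preserves a non-zero homomorphism from the lattice of classes to~$\Br(\KK)$.

\smallskip
The paper is organized as follows. In~\S\ref{section:models} we construct the hyperbolic space.
In~\S\ref{section:biregular} we deal with subgroups of $\Aut(S)$.
Groups with bounded and unbounded orbits are treated in~\S\ref{section:bounded} and~\S\ref{section:unbounded}, respectively.
Theorems~\ref{theorem:main} and~\ref{theorem:structure} are proved in~\S\ref{section:proofs}.

\smallskip
\textbf{Notation and conventions.}
From now on $S$ is a non-trivial Severi--Brauer surface over an arbitrary field $\KK$.
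We view it as the variety of three-dimensional right ideals of $A$, on which $A^*$ acts by left multiplication.
We write $\KK^{\sep}\subset\bar{\KK}$ for the separable and the algebraic closure of $\KK$,
and $\mumu_n$ for a cyclic group of order~$n$.
The degree of a closed point $P$ is denoted by $d_P$. Intersection numbers are computed over~$\KK$.

\section{Regular models and the hyperbolic space}
\label{section:models}

In this section we construct an action of $\Bir(S)$ on a hyperbolic space and prove
the versions of the Noether--Fano inequalities that we need.

A \emph{model} is a regular projective surface $Z$ over $\KK$ together with an identification
of its function field with $\KK(S)$. Any two models are dominated by a third one, and any morphism of models
is a composition of blow ups of closed points. The exceptional curve $E$ of the blow up of $P$ is a projective line over $\KK(P)$,
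it has $E^2=-d_P$, and it enters the relative canonical divisor with coefficient~$1$.
All this holds over imperfect fields as well, see~\cite[\S2.3]{BFSZ}.

For a proper $\KK$-scheme $Z$ with $H^0(Z,\mathcal{O}_Z)=\KK$, set
$M(Z)=\Pic(Z_{\KK^{\sep}})^{\Gal(\KK^{\sep}/\KK)}$. There is a functorial exact sequence
$$
0\longrightarrow\Pic(Z)\longrightarrow M(Z)\stackrel{\partial}{\longrightarrow}\Br(\KK).
$$
Suppose that a model $Z$ is a Severi--Brauer surface. It is non-trivial by the Lang--Nishimura theorem.
We have $M(Z)=\ZZ h$, where $h$ is the class of a line, and $K_Z=-3h$.
Up to a universal sign, $\partial h$ is the Brauer class of $Z$; it has order~$3$.
The degrees of all curves and all closed points on $Z$ are divisible by~$3$.

Let $\MMM$ be the direct limit of the lattices $M(Z)$ over all models, with respect to pull-backs.
The group $\Bir(S)$ permutes the models by changing the identifications of function fields.
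Hence it acts on $\MMM$, preserving the intersection form and the homomorphism~$\partial$.

If an ample class of a model $Z'$ lies in $M(Z)\subset\MMM$, then the map $Z\dasharrow Z'$ is a morphism.
Indeed, on a model dominating both, a curve contracted to a point of $Z$ has zero intersection with this class, so it is contracted to a point of $Z'$.
In particular, a Severi--Brauer model is determined by its class of a line $h\in\MMM$.
We denote this model by $S_h$, and the set of all such classes by $\VVV$. The stabilizer of $h$ in $\Bir(S)$ is $\Aut(S_h)$.
Let $H\in\VVV$ be the class corresponding to $S$ itself.

Fix $h\in\VVV$. By a \emph{point over} $S_h$ we mean a closed point of $S_h$ (a \emph{proper} point) or an infinitely near closed point.
Let $e_P\in\MMM$ be the class of the exceptional curve of the blow up of such a point $P$. There is an orthogonal decomposition
$$
\MMM=\ZZ h\oplus\bigoplus_P\ZZ e_P,\qquad h^2=1,\qquad e_P^2=-d_P\in 3\ZZ,\qquad \partial e_P=0.
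$$
It follows that $\partial h=\pm\partial H$. If $\partial h=\partial H$, then $S_h\cong S$.

Complete $\MMM\otimes\RR$ to the Hilbert space of vectors
$$
x=ah-\sum m_Pe_P,\qquad \sum d_Pm_P^2<\infty .
$$
As a topological vector space it does not depend on $h$. We call $a=x\cdot h$ the \emph{degree}
and $m_P=x\cdot e_P/d_P$ the \emph{multiplicities} of $x$ with respect to $h$.
The vectors with $x^2=1$ and $a>0$ form a complete real hyperbolic space $\HH$ with
$\cosh\operatorname{dist}(x,y)=x\cdot y$, and $\Bir(S)$ acts on $\HH$ by isometries.
Points of the boundary of $\HH$ are isotropic rays.
We call an isotropic vector \emph{irrational} if it is not proportional to an element of~$\MMM$.

Let $\NNN$ be the closed convex cone generated by $\VVV$. Elements of $\NNN$ have non-negative intersection
with every effective divisor on every model. For $x\in\NNN$ one has
\begin{equation}\label{eq:Noether}
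m_P\ge 0,\qquad \sum d_Pm_P\le 3a,\qquad \sum d_Pm_P^2=a^2-x^2\le a^2 .
\end{equation}
Here the second inequality holds because $\sum d_Pm_P=3a-3$ for $x\in\VVV$,
as one sees by intersecting $x$ with the canonical class of a model dominating $S_h$ and $S_x$. Furthermore,
\begin{equation}\label{eq:proximity}
m_Q\le m_P\quad\text{if $Q$ is infinitely near to $P$}.
\end{equation}
Indeed, if $Q$ lies on the exceptional curve of $P$, then $e_P-e_Q$ is effective and $d_Q\ge d_P$.

The next lemma produces the two classical links of~\cite{Weinstein}; cf.~\cite{BFSZ} for links over imperfect fields.

\begin{lemma}\label{lemma:links}
Let $P$ be a proper point of $S_h$ with $d_P\le 6$. Set $h'=2h-e_P$ if $d_P=3$, and $h'=5h-2e_P$ if $d_P=6$.
Then $h'\in\VVV$.
\end{lemma}

\begin{proof}
Let $Y\to S_h$ be the blow up of $P$, with exceptional curve $E$. We have $h'^2=1$ and $K_Y\cdot h'=-3$,
so $\dim|h'|\ge 2$ on $Y_{\KK^{\sep}}$ by Riemann--Roch.
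The fixed part $\Phi$ of $|h'|$ is defined over $\KK$. Hence the mobile part has class $ah-be_P$ with
$a\equiv 2\pmod 3$, $0<a\le h'\cdot h$, $b\ge 0$, and $a^2\ge d_Pb^2$.

If $a=h'\cdot h$, then $\Phi$ is a multiple of $E$, and the last inequality gives $\Phi=0$.
Otherwise $d_P=6$, $a=2$, $b=0$, and $\Phi\sim 3h-2e_P$. Since a cubic curve on $S_h$ is integral,
$\Phi$ has a component $C\sim 3h-b'e_P$ with $b'\ge 2$. Then $-K_Y\cdot C<0$, so
the only possible anticanonical divisor is $C+(b'-1)E$. This contradicts the bound $h^0(-K_Y)\ge 4$ given by Riemann--Roch.

Thus $\Phi=0$. The base scheme of $|h'|$ is defined over $\KK$ and has length at most $h'^2=1$, so it is empty.
Since $h'^2=1$, the system $|h'|$ maps $Y_{\KK^{\sep}}$ birationally onto a plane.
This morphism descends to a morphism from $Y$ to a Severi--Brauer surface.
\end{proof}

\begin{lemma}\label{lemma:Noether}
Let $h\in\VVV$, and let $x=ah-\sum m_Pe_P$ be a non-zero element of $\NNN$.
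\begin{itemize}
\item[(i)] If $m_P>a/3$ for some $P$, then $h'\cdot x<h\cdot x$ for some $h'\in\VVV$.

\item[(ii)] If $x^2=0$ and $m_P\le a/3$ for all $P$, then every $m_P$ equals $0$ or $a/3$.

\item[(iii)] If $x$ is isotropic and irrational, or if $x\in\VVV\setminus\{h\}$, then $m_P>a/3$ for some proper point $P$.
\end{itemize}
\end{lemma}

\begin{proof}
In~(i) we may take $P$ proper by~\eqref{eq:proximity}, and $d_P<9$ by~\eqref{eq:Noether}.
For the class $h'$ of Lemma~\ref{lemma:links}, the number $h'\cdot x$ equals $2a-3m_P$ or $5a-12m_P$, which is less than~$a$.
In~(ii) both inequalities in
$$
a^2=\sum d_Pm_P^2\le\frac{a}{3}\sum d_Pm_P\le a^2
$$
are equalities, which gives the assertion. The first case of~(iii) follows from~(ii) and~\eqref{eq:proximity}.
In the second case $a>1$ and $a^2-1\le (3a-3)\max m_P$, so $\max m_P\ge (a+1)/3$, and we use~\eqref{eq:proximity} again.
\end{proof}

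We will minimize the distance from a point of $\HH$ to the set $\VVV$;
cf. Lonjou's Voronoi tessellation for the Cremona group~\cite{Lonjou}.

\begin{lemma}\label{lemma:DCC}
For $x\in\NNN\cap\HH$, the set $\{h\cdot x\mid h\in\VVV\}$ contains no infinite strictly decreasing sequence.
\end{lemma}

\begin{proof}
Along such a sequence the distance from $h$ to $x$ is bounded, and hence so is the integer $k=h\cdot H$.
We may assume that $k$ is constant. Write $x=aH-\sum m_Pe_P$ and $h=kH-\sum n_Pe_P$.
The $n_P$ are non-negative integers with $\sum d_Pn_P=3k-3$. Thus
$ka-h\cdot x=\sum d_Pn_Pm_P$
is a sum of $3k-3$ elements of the set $\{m_P\}$. This set has only finitely many elements
above any positive number, so every sequence in it has a non-increasing subsequence.
Therefore such sums cannot form an infinite strictly increasing sequence.
\end{proof}

\begin{lemma}\label{lemma:regularization}
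Let $Y\to S_h$ be a morphism of models, and let $x=ah-\sum m_Pe_P$ with $a>0$. Suppose that $m_P=a/3$
for the points blown up by this morphism, and $m_P<a/3$ for all other points.
Then every $g\in\Bir(S)$ with $gx=x$ is an automorphism of~$Y$.
\end{lemma}

\begin{proof}
Let $Z$ be a model dominating $Y$ and $gY$, and let $x_Z$ be the orthogonal projection of $x$ to $M(Z)\otimes\RR$. Then
$$
D=K_Z+\frac{3}{a}x_Z=\sum\Bigl(1-\frac{3m_P}{a}\Bigr)e_P,
$$
where the sum is over the points blown up by $Z\to Y$, and all the coefficients are positive.
Since $gx=x$, the same computation for $gY\to S_{gh}$ shows that $D$ is orthogonal to $M(gY)$.
Let $B$ be an ample class on $gY$. From $B\cdot D=0$ and $B\cdot e_P\ge 0$ we get $B\cdot e_P=0$ for all $P$ in the sum.
Thus $B\in M(Y)$, and $Y\dasharrow gY$ is a morphism. It is an isomorphism because the Picard ranks are equal.
\end{proof}

\section{Groups of biregular automorphisms}
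\label{section:biregular}

In this section we study subgroups of $\Aut(S)=A^*/\KK^*$. The results apply equally to every model $S_h$.
For finite groups, Lemma~\ref{lemma:elements} and Proposition~\ref{proposition:linear} are essentially known,
see \cite{Shramov-classification} and~\cite{Sonina-Aut}.

Every element of $A\setminus\KK$ generates a cubic subfield. The reduced norm induces a homomorphism
$$
\nu\colon\Aut(S)\to\KK^*/(\KK^*)^3 .
$$

\begin{lemma}\label{lemma:elements}
The group $\Aut(S)$ has the following properties.
\begin{itemize}
\item[(i)] It has no elements of order $2$ or $9$, and $\nu(g)\neq 1$ for every $g$ of order~$3$.
In particular, $\nu$ is injective on every subgroup of exponent $3$, so such a subgroup is abelian.

\item[(ii)] If $\LL\subset A$ is a cubic subfield, then all non-trivial elements of $\LL^*/\KK^*$ have the same
fixed point scheme on $S$, and it is a closed point of degree~$3$.

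\item[(iii)] A subgroup preserving a reduced zero-dimensional subscheme $\Sigma\subset S$ of degree~$6$ embeds into~$\mumu_3^2$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of order $2$ would give a quadratic subfield of $A$. If $u\in A\setminus\KK$ and $u^3=c\in\KK$,
then $t^3-c$ is the minimal polynomial of $u$, so $\Nrd(u)=c$ is not a cube.
Since $\nu(g^3)=1$ for all $g$, there are no elements of order~$9$. This gives~(i).

Let $u\in\LL\setminus\KK$. Over $\bar{\KK}$ it is a $3\times 3$ matrix with minimal polynomial of degree~$3$.
So the scheme of its invariant lines has length $3$, and it depends only on $\KK[u]=\LL$.
This scheme is defined over $\KK$, and $S$ has no points of smaller degree. This gives~(ii).

By~(ii), a group as in~(iii) acts faithfully on $\Sigma$. The order of $\Aut(\Sigma)$ divides $18$, so~(iii) follows from~(i).
\end{proof}

\begin{proposition}\label{proposition:linear}
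A subgroup $G\subset\Aut(S)$ without non-abelian free subgroups normalizes a cubic subfield $\LL\subset A$.
The subgroup $G\cap(\LL^*/\KK^*)$ is abelian, normal, and of index $1$ or $3$ in~$G$.
\end{proposition}

\begin{proof}
The second assertion follows from the first one, since $\LL$ is its own centralizer in $A$ and $|\Aut(\LL/\KK)|$ divides~$3$.
We may assume that $G$ is non-trivial.
If $G$ is abelian, it normalizes the subfield generated by a lift of any of its non-trivial elements.
So let $G$ be non-abelian. Note that the division algebra $A$ has no unipotent elements other than~$1$.

Suppose that $G$ is finite. Then $G'=G\cap\ker\nu$ is non-trivial, and its order is coprime to $6$ by Lemma~\ref{lemma:elements}(i).
Its preimage in the group of elements of reduced norm $1$ is a central extension of $G'$ by a group of order $1$ or $3$.
By the Schur--Zassenhaus theorem, $G'$ lifts to a subgroup of $A^*\subset\GL_3(\bar{\KK})$.
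As there are no non-trivial unipotent elements, $|G'|$ is not divisible by the characteristic.
So this representation of $G'$ is semisimple, and the dimensions of its irreducible summands divide $|G'|$.
Hence they all equal $1$, and the lift is abelian.
Thus the preimage of $G'$ in $A^*$ spans a cubic subfield, which is normalized by $G$.

Suppose that $G$ is infinite and finitely generated. By the Tits alternative for finitely generated linear groups~\cite{Tits},
which holds in every characteristic, $G$ is virtually solvable. So is its preimage $\tilde{G}\subset A^*\subset\GL_3(\bar{\KK})$.
Let $B$ be the intersection of $\tilde{G}$ with the identity component of its Zariski closure.
By the Lie--Kolchin theorem the commutators in $B$ are unipotent, so $B$ is abelian.
It is normal of finite index in $\tilde{G}$, and so is not contained in $\KK^*$. Hence $\KK[B]$ is a cubic subfield normalized by~$G$.

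In general, by Lemma~\ref{lemma:elements}(i) there is $g\in G$ with $g^3\neq 1$. Let $\LL$ be generated by a lift of $g^3$.
Every finitely generated subgroup of $G$ containing $g$ normalizes some cubic subfield.
The element $g^3$ centralizes this subfield, so the subfield is $\LL$. Thus $G$ normalizes~$\LL$.
\end{proof}

Over perfect fields, Kurz~\cite{Kurz} has extended a determinant on $\Aut(S)$ to birational maps.
The next lemma expresses a weaker invariance property of $\nu$, which we need over all fields.

\begin{lemma}\label{lemma:central}
Let $N\subset\Aut(S)$ be a subgroup of exponent $3$. Then every element of $\Bir(S)$ that normalizes $N$ centralizes it.
\end{lemma}

\begin{proof}
Since $\nu$ is injective on $N$, it is enough to show that $\nu(g)=\nu(g')$ whenever $g,g'\in\Aut(S)$ have order $3$ and are conjugate in $\Bir(S)$.
Lift them to $u,u'\in A^*$, and set $c=u^3=\Nrd(u)$ and $c'=u'^3=\Nrd(u')$.

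Let $F=\KK(S)$, and let $\sigma=g^*$ be the induced automorphism of $F$.
The generic point of $S$ is a right ideal $I\subset A\otimes F$ with $(1\otimes\sigma)(I)=uI$.
The map $T=u^{-1}(1\otimes\sigma)$ from $I$ to itself is $\sigma$-semilinear, commutes with right multiplication by $A$,
and satisfies $T^3=c^{-1}$. So the cyclic algebra $(F/F^\sigma,\sigma,c^{-1})$ and the algebra $A^{\op}\otimes F^\sigma$
have commuting actions on the nine-dimensional $F^\sigma$-vector space $I$. Their tensor product is therefore split, that is,
$$
A\otimes F^\sigma\cong (F/F^\sigma,\sigma,c^{-1}).
$$
Write the same isomorphism for $g'$ and transport it by the conjugating $\KK$-automorphism of $F$.
We get $(F/F^\sigma,\sigma,c^{-1})\cong(F/F^\sigma,\sigma,c'^{-1})$. Hence $c/c'=f\,\sigma(f)\,\sigma^2(f)$ for some $f\in F^*$.

The divisor $\dv(f)$ on $S$ is annihilated by $1+\sigma+\sigma^2$. Since divisors form a permutation module,
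$\dv(f)=\sigma D-D$ for some divisor $D$. The group $\Pic(S)$ is generated by $K_S$, and by Hilbert's Theorem~90 there is a non-zero
$\sigma$-invariant rational $2$-form. Therefore $D=D_0+\dv(f_0)$ with $\sigma D_0=D_0$.
So $f=b\,\sigma(f_0)/f_0$ for some $b\in\KK^*$, and $c/c'=b^3$.
\end{proof}

\section{Groups of bounded degree}
\label{section:bounded}

In this section we describe the \emph{bounded} subgroups of $\Bir(S)$, that is, those with bounded orbits in $\HH$.
All finite subgroups are bounded.

We will use the following remark twice. Let $Y\to S_h$ be the blow up of distinct proper points $P_i$ of degree~$3$, and let $e_i=e_{P_i}$.
Over $\bar{\KK}$ each $P_i$ becomes either three reduced points or, if it is inseparable, a curvilinear scheme of length $3$.
In the latter case $Y_{\bar{\KK}}$ has a singular point of type $\mathrm{A}_2$ over it.
In both cases the minimal resolution $\tilde{Y}$ of $Y_{\bar{\KK}}$ is obtained from $\PP^2$ by three point blow ups for each $i$.
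Thus $\Pic(\tilde{Y})$ has the usual orthogonal basis $h$, $e_{ij}$, with
\begin{equation}\label{eq:resolution}
e_{ij}^2=-1,\qquad e_i=e_{i1}+e_{i2}+e_{i3}.
\end{equation}
Automorphisms of $Y$ lift to $\tilde{Y}$.

\begin{proposition}\label{proposition:bounded}
Let $G\subset\Bir(S)$ be a bounded subgroup that fixes no element of~$\VVV$. Then $G$ embeds into $\mumu_3^3$.
Moreover, $G$ acts biregularly on the blow up $Y$ of some $S_h$ at two proper points of degree $3$, and $\rk M(Y)^G=1$.
\end{proposition}

\begin{proof}
The circumcenter $x$ of the orbit $GH$ is fixed by $G$. It lies in the closed convex hull of this orbit, so $x\in\NNN\cap\HH$.
By Lemma~\ref{lemma:DCC} we can choose $h\in\VVV$ with minimal $a=h\cdot x$.
By Lemma~\ref{lemma:Noether}(i) all multiplicities of $x$ with respect to $h$ are at most $a/3$.
Since $\sum d_Pm_P^2<a^2$, the points with $m_P=a/3$ have total degree at most $6$.
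In view of~\eqref{eq:proximity} we can blow up exactly these points; let $Y$ be the result.
By Lemma~\ref{lemma:regularization} we have $G\subset\Aut(Y)$.

Let $g\in G$, and write $gh=kh-\sum n_Pe_P\in M(Y)$. Then
$$
\sum d_Pn_P=3k-3,\qquad \sum d_Pn_P^2=k^2-1 .
$$
The Cauchy--Schwarz inequality gives $(3k-3)^2\le 6(k^2-1)$, so $k\le 5$.
Also, $k\equiv 1\pmod 3$ because $g$ preserves $\partial$. If $gh\neq h$, we get $k=4$.
The two equations then show that $Y\to S_h$ blows up two points $P_1$, $P_2$ of degree $3$, and that $gh$ is one of the classes
$$
h_1=4h-2e_1-e_2,\qquad h_2=4h-e_1-2e_2 .
$$
If $h_i\in\VVV$, then $P_i$ is proper by~\eqref{eq:proximity}.
If the orbit of $h$ were $\{h,h_i\}$, then $G$ would fix the class $h+h_i+K_Y=2h-e_i$, which lies in $\VVV$ by Lemma~\ref{lemma:links}.
So the orbit is $\{h,h_1,h_2\}$. Hence both points are proper, and $\rk M(Y)^G=1$.

The stabilizer of $h$ in $G$ preserves $P_1\cup P_2$, so $G$ is a finite $3$-group by Lemma~\ref{lemma:elements}(iii).
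It acts faithfully on $\Pic(\tilde{Y})$. Indeed, an element acting trivially is an automorphism of $S_h$ that fixes all
geometric points of $P_1$ and $P_2$. It therefore acts trivially on both residue fields, and is trivial by Lemma~\ref{lemma:elements}(ii).
By~\eqref{eq:resolution} the orthogonal complement of $M(Y)$ in $\Pic(\tilde{Y})$ is the root lattice $\mathrm{A}_2\oplus\mathrm{A}_2$,
whose isometry group has Sylow $3$-subgroup $\mumu_3^2$. Since $G$ acts on $M(Y)$ through $\mumu_3$, it embeds into $\mumu_3^3$.
\end{proof}

Together with Lemma~\ref{lemma:elements}(i) this gives the following.

\begin{corollary}\label{corollary:orders}
The group $\Bir(S)$ has no elements of order $2$ or $9$.
\end{corollary}

Next we show that a group fixing two distant points is very small.

\begin{lemma}\label{lemma:two-points}
Let $N\subset\Aut(S_h)$ be a subgroup fixing a vector $x\in\NNN$. Suppose that either $x$ is isotropic and irrational,
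or $x\in\VVV$ and $x\cdot h>2$. Then $N$ embeds into~$\mumu_3^2$.
\end{lemma}

\begin{proof}
Write $x=ah-\sum m_Pe_P$, and let $\Sigma\subset S_h$ be the set of proper points with $m_P>a/3$.
It is $N$-invariant, it is non-empty by Lemma~\ref{lemma:Noether}(iii), and its degree is $3$ or $6$ by~\eqref{eq:Noether}.
If the degree is $6$, we apply Lemma~\ref{lemma:elements}(iii).

Otherwise $\Sigma$ is a point $P$ of degree $3$, and $N$ fixes $h'=2h-e_P\in\VVV$.
The blow up of $S_h$ at $P$ is also the blow up of $S_{h'}$ at an $N$-invariant point $P'$ of degree $3$, with $e_{P'}=3h-2e_P$.
With respect to $h'$ the vector $x$ has degree $a'=2a-3m_P$, and its multiplicity at $P'$ is $a-2m_P<a'/3$.
We have $x\neq h'$, so the set $\Sigma'\subset S_{h'}$ defined in the same way as $\Sigma$ also has degree $3$ or $6$,
and it does not contain $P'$. Now apply Lemma~\ref{lemma:elements}(iii) to $\Sigma'\cup P'$ or to $\Sigma'$.
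\end{proof}

\section{Groups of unbounded degree}
\label{section:unbounded}

In this section we study unbounded groups that preserve an isotropic ray in $\NNN$.
We begin with irrational rays; cf. the treatment of groups of elliptic elements in~\cite{Cantat} and~\cite{Urech}.

\begin{lemma}\label{lemma:irrational-kernel}
Let $\xi\in\NNN$ be an irrational isotropic vector, and let $N\subset\Bir(S)$ be a subgroup fixing $\xi$.
Then $N$ embeds into $\mumu_3^2$ and fixes an element of $\VVV$.
\end{lemma}

\begin{proof}
It is enough to treat finitely generated $N$: if all finitely generated subgroups of a group have order at most $9$, then the group is finite.
We first show that $N$ fixes a vector of positive square, and hence is bounded. Write $\xi=aH-\sum m_Pe_P$.

Suppose that infinitely many $m_P$ are non-zero. Then they take infinitely many values.
For $g\in\Bir(S)$, choose a model $Z$ such that both $Z$ and $gZ$ dominate $S$.
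Then $g$ maps the classes $e_P$ of the points not blown up by $Z\to S$ bijectively to the classes $e_P$ of the points not blown up by $gZ\to S$.
Do this for each generator of $N$, and choose a positive multiplicity $m$ of $\xi$ that does not occur at any of the finitely many
points blown up. The generators permute the finite set $\{e_P\mid m_P=m\}$.
So $N$ fixes the vector $\xi+m\sum_{m_P=m}e_P$, whose square is $m^2\sum_{m_P=m}d_P>0$.

Otherwise $\xi\in M(Z)\otimes\RR$ for some model $Z$. The subspace of $M(Z)\otimes\RR$ consisting of the vectors fixed by $N$
is defined over $\QQ$. If it had no vectors of positive square, its radical would be $\RR\xi$.
This is impossible because $\xi$ is irrational.

Thus $N$ is bounded. Suppose that it fixes no element of $\VVV$, and let $Y\to S_h$ be as in Proposition~\ref{proposition:bounded}.
Since $\rk M(Y)^N=1$, we have $\xi=-bK_Y-\sum m'_Qe_Q$, where $Q$ runs through the points not blown up by $Y\to S_h$.
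From $\sum d_Q{m'_Q}^2=3b^2$ we get $m'_Q\le b$. So with respect to $h$ the vector $\xi$ has degree $3b$ and multiplicities at most $b$,
contrary to Lemma~\ref{lemma:Noether}(iii). Hence $N$ fixes an element of $\VVV$, and Lemma~\ref{lemma:two-points} applies.
\end{proof}

\begin{proposition}\label{proposition:irrational}
Let $G\subset\Bir(S)$ be an unbounded subgroup that preserves the ray of an irrational isotropic vector $\xi\in\NNN$.
Then $G\cong N\times\ZZ$, where $N$ embeds into~$\mumu_3^2$.
\end{proposition}

\begin{proof}
Define $\chi\colon G\to\RR_{>0}$ by $g\xi=\chi(g)\xi$, and let $N=\ker\chi$.
By Lemmas~\ref{lemma:irrational-kernel} and~\ref{lemma:central}, the group $N$ embeds into $\mumu_3^2$ and is central in $G$.
It remains to show that $\chi(G)$ is infinite cyclic.

Since $G$ is unbounded, there is $g\in G$ with $\chi(g)\neq 1$. This is a loxodromic isometry of $\HH$, and one end of its axis is the ray of $\xi$.
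The other end is a limit point of the orbit of $H$, so it is spanned by a vector $\xi'\in\NNN$; normalize it so that $x=\xi+\xi'\in\HH$.
All commutators in $G$ lie in $N$, so $g^3$ is central. Hence $G$ preserves the axis, and $f\xi'=\chi(f)^{-1}\xi'$ for all $f\in G$. We obtain
$$
(f^{-1}H)\cdot x=\chi(f)\,H\cdot\xi+\chi(f)^{-1}H\cdot\xi' .
$$
If $\chi(G)$ were dense in $\RR_{>0}$, these numbers would be dense in a half-line, contrary to Lemma~\ref{lemma:DCC}.
\end{proof}

Now let $\xi\in\NNN\cap\MMM$ be a non-zero isotropic vector whose stabilizer in $\Bir(S)$ is unbounded.
Choose $h\in\VVV$ for which the positive integer $h\cdot\xi$ is minimal.
By Lemma~\ref{lemma:Noether}(i),(ii), there is a morphism of models $Y\to S_h$ such that $\xi$ is a positive multiple of $-K_Y$.
So $-K_Y$ is nef, $K_Y^2=0$, and the points blown up have total degree $9$. In particular, $\rk M(Y)\le 4$.
By Lemma~\ref{lemma:regularization} the stabilizer of $\xi$ is $\Aut(Y)$.

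Consider the horosphere
$$
\EE=\{y\in M(Y)\otimes\RR\mid y^2=1,\ K_Y\cdot y=-3\}.
$$
Reduction modulo $K_Y$ identifies it with a Euclidean affine space of dimension at most $2$, whose space of
translations is $V=K_Y^\perp/\RR K_Y$. Since $\Aut(Y)$ preserves the lattice $M(Y)$, it acts on $\EE$ through a discrete group of isometries.
The kernel of this action fixes every element of the unbounded orbit of $h$. By Lemmas~\ref{lemma:two-points} and~\ref{lemma:central},
\begin{equation}\label{eq:kernel}
\text{the kernel of the action of $\Aut(Y)$ on $\EE$ is central and embeds into $\mumu_3^2$.}
\end{equation}
By Corollary~\ref{corollary:orders}, no element of $\Aut(Y)$ acts on $\EE$ as an involution.
This still allows the fundamental group of the Klein bottle, which we exclude next.
The method of restricting to an anticanonical curve goes back to~\cite{Gizatullin} and~\cite{Looijenga}.

\begin{lemma}\label{lemma:Klein}
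Suppose that $\dim\EE=2$ and that the image of $\Aut(Y)$ contains two linearly independent translations of $\EE$.
Then $\Aut(Y)$ preserves the orientation of~$\EE$.
\end{lemma}

\begin{proof}
The morphism $Y\to S_h$ blows up three points $P_1$, $P_2$, $P_3$ of degree $3$. Set $e_i=e_{P_i}$ and $r_i=h-e_i$. Then
$$
r_i^2=-2,\qquad r_i\cdot r_j=1\ \ (i\neq j),\qquad K_Y\cdot r_i=0,\qquad r_1+r_2+r_3=-K_Y,
$$
and the $r_i$ span $V$. Suppose that $g\in\Aut(Y)$ reverses the orientation. We are free to replace $g$ by an odd power.

\emph{Step 1: an invariant anticanonical curve.} We claim that
\begin{equation}\label{eq:vertical}
\text{the class of every curve $D\subset Y$ with $K_Y\cdot D=0$ is a multiple of $K_Y$.}
\end{equation}
Otherwise some $t\in\Aut(Y)$ acts on $\EE$ as the translation by a vector $v$ with $v\cdot D\neq 0$.
Then $tD\sim D+cK_Y$, and the equality $th\cdot tD=h\cdot D$ gives $c=v\cdot D/3\neq 0$.
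So $D+kcK_Y$ is effective for all $k\in\ZZ$, which is absurd.

By~\eqref{eq:vertical} no class $e_i-e_j$ with $i\neq j$ is effective, so the points $P_i$ are proper.
By Riemann--Roch, $|-K_Y|$ is non-empty. Since $-K_Y$ is nef and primitive, \eqref{eq:vertical} shows that every $C\in|-K_Y|$ is integral.
It follows that $h^0(-K_Y)\le 2$. The image of $C$ in $S_h$ is a cubic that is regular at the points $P_i$, so $C$ is isomorphic to this cubic.

An extension of $\KK$ of degree $2$ keeps $S$ non-trivial and keeps each $P_i$ a closed point of degree~$3$, so it does not affect our assumptions.
After such an extension, if needed, $g$ has an eigenvector in $H^0(-K_Y)$. Thus we may fix a $g$-invariant curve $C\in|-K_Y|$.
Let $J=\Pic^0_C$. The geometric components of $C$ are conjugate, so each $r_i$ has degree zero on each of them.

\emph{Step 2: the case where $C_{\bar{\KK}}$ is smooth or a triangle.}
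Here $J$ is an elliptic curve or a one-dimensional torus. So its automorphism group is finite, with $-1$ as the only involution.
The action of $g$ on $J(\KK)$ preserves the homomorphism $\partial$, and $\partial(r_1|_C)=\partial h$ has order $3$.
Hence no power of $g$ acts on $J$ as $-1$. Passing to an odd power, we may assume that $g$ acts trivially on~$J$.

Consider the surface $\tilde{Y}$ and the basis~\eqref{eq:resolution}. The nine points blown up by $\tilde{Y}\to\PP^2$
are smooth points of $C_{\bar{\KK}}$ or of its proper transforms. If $C_{\bar{\KK}}$ is a triangle, each $P_i$ has one geometric point on each side.
We regard $C_{\bar{\KK}}$ as an anticanonical curve on $\tilde{Y}$.

Let $W$ be the group of isometries of $\Pic(\tilde{Y})$ generated by the reflections $s_i(y)=y+(y\cdot r_i)r_i$.
They act on $\EE$ as the reflections in the sides of the equilateral triangle given by the inequalities $y\cdot r_i\ge 0$.
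Choose $w\in W$ such that $y=w^{-1}gh$ lies in this triangle. Since $y\in M(Y)$ and $y^2=1$,
the integers $y\cdot r_i\equiv y\cdot h\pmod 3$ are non-zero. Their sum is $3$, so they all equal $1$, and $y=h$.

Thus $g=w\pi$ on $\Pic(\tilde{Y})$, where $\pi$ fixes $h$ and $K_Y$ and preserves $M(Y)$.
Such an isometry permutes the $e_{ij}$ and respects their partition into three triples.
The group of these permutations normalizes $W$. It meets $W$ trivially, because $W$ fixes all differences $e_{ij}-e_{ik}$.
So, passing to an odd power of $g$, we may assume that the order of $\pi$ is a power of~$2$.

Each $s_i$ acts on $M(Y)/\Pic(Y)\cong\ZZ/3\ZZ$ as $-1$, while $g$ and $\pi$ act trivially.
Hence $w$ is a product of an even number of reflections, and $\pi$ reverses the orientation of $V$.
So $\pi$ interchanges two of the triples, say the first two, and it fixes some class $e_{3k}$.
Let $\Lambda$ be the quotient of $K_Y^\perp\subset\Pic(\tilde{Y})$ by $K_Y$.
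On $\Lambda\otimes\RR$ the element $w$ is a rotation of the plane $V$ of order dividing $3$, and is the identity on its orthogonal complement.
Therefore $g=w\pi=w^{-1}\pi w$ on $\Lambda$.

Choose $j$ such that $e_{1j}-e_{3k}$ has degree zero on each component of $C_{\bar{\KK}}$.
Then so does $z=w^{-1}(e_{1j}-e_{3k})$. Since $g$ acts trivially on $J$, the class $\beta=gz-z$ restricts trivially to $C_{\bar{\KK}}$. We have
$$
\beta\equiv w^{-1}(\pi e_{1j}-e_{1j})\pmod{K_Y}.
$$
Hence $\beta^2=-2$, $K_Y\cdot\beta=0$, and $\beta\cdot r_i\neq 0$ for some~$i$.

One of the classes $\pm\beta$ is effective. Otherwise $K_Y-\beta$ is not effective either, so $H^1(\beta)=0$ by Riemann--Roch.
Also $H^2(\beta+K_Y)=0$ by Serre duality. This contradicts the exact sequence
$$
H^1(\tilde{Y},\beta)\longrightarrow H^1(C_{\bar{\KK}},\mathcal{O})\longrightarrow H^2(\tilde{Y},\beta+K_Y).
$$
Since $-K_Y$ is nef, each component of an effective divisor of class $\pm\beta$ is orthogonal to $K_Y$.
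Its image in $Y$ is a point or a curve as in~\eqref{eq:vertical}, so the component is orthogonal to every $r_i$.
Thus $\beta\cdot r_i=0$ for all $i$, a contradiction.

\emph{Step 3: the remaining cases.}
The cubic $C_{\bar{\KK}}$ is not an irreducible nodal curve, since the node would be a $\KK$-point.
As $C$ is integral, $C_{\bar{\KK}}$ is a cuspidal cubic, three concurrent lines, or a triple line.
In each case $J_{\bar{\KK}}$ is the additive group, and the cubic has a distinguished point or line.
The latter is defined over a purely inseparable extension of $\KK$, which then splits $A$. So $\operatorname{char}\KK=3$,
and the order $m$ of $K_Y|_C$ in $J$ is $1$ or~$3$.

For $0<k<m$ the sheaf $\mathcal{O}_C(-kK_Y)$ has no cohomology. The restriction sequences
now show that $|-mK_Y|$ is a base point free pencil. It defines a fibration $Y\to\PP^1$ whose generic fiber $Y_\eta$ has arithmetic genus one.
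By~\eqref{eq:vertical}, the class of every vertical divisor is a multiple of $K_Y$. Hence $e_1-e_2$ has infinite order in $\Pic(Y_\eta)$.
So the induced fibration on $\tilde{Y}$ is not quasi-elliptic, and $Y_\eta$ is smooth.

The class $v=gh-h$ lies in $\Pic(Y)$ and has degree zero on $Y_\eta$. Let $t\in\Bir(S)$ be the translation of $Y_\eta$ by $-v$.
It fixes the class of a fiber, so $t\in\Aut(Y)$ by Lemma~\ref{lemma:regularization}.
It changes a class of degree $d$ on $Y_\eta$ by $-dv$. Therefore $t$ acts on $\EE$ as the translation by $-3mv$.

Take $h$ as the origin of $\EE$. Then $g$ acts as $y\mapsto\rho y+v$, where $\rho$ is a linear reflection.
Since $3m$ is odd, $g^{3m}$ acts as $y\mapsto\rho y+v'$ with $(1+\rho)v'=3m(1+\rho)v$.
So $tg^{3m}$ has linear part $\rho$, and its square is the translation by $(1+\rho)(v'-3mv)=0$.
Thus $tg^{3m}$ acts on $\EE$ as an involution, which is impossible.
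\end{proof}

\begin{proposition}\label{proposition:rational}
Let $G\subset\Bir(S)$ be an unbounded subgroup fixing a non-zero isotropic vector $\xi\in\NNN\cap\MMM$.
Then $G$ is as in Theorem~\textup{\ref{theorem:structure}(c)}.
\end{proposition}

\begin{proof}
We have $G\subset\Aut(Y)$. Let $N$ be the kernel of the action of $G$ on $\EE$; by~\eqref{eq:kernel} it is central and embeds into $\mumu_3^2$.
The quotient $G/N$ is an infinite discrete group of isometries of a Euclidean line or plane, and it has no involutions.
By the classification of frieze and plane crystallographic groups, it is isomorphic to $\ZZ$, to $\ZZ^2$, to the fundamental group of the Klein bottle, or to
$$
\ZZ^2\rtimes\mumu_3=\langle g_1,g_2\mid g_1^3=g_2^3=(g_1g_2)^3=1\rangle .
$$
The third case is excluded by Lemma~\ref{lemma:Klein}. In the first case $G\cong N\times\ZZ$.
In the last case lift $g_1$ and $g_2$ to $G$ arbitrarily. The orders of these lifts and of their product are powers of $3$,
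so they equal $3$ by Corollary~\ref{corollary:orders}. Hence the central extension splits, and $G\cong N\times(\ZZ^2\rtimes\mumu_3)$.
\end{proof}

\section{Groups without free subgroups}
\label{section:proofs}

In this section we prove the main theorems. We use the following consequence of Gromov's classification of
isometric actions on hyperbolic spaces, which requires neither properness nor finite generation.

\begin{theorem}[{see \cite[\S8.2]{Gromov} and \cite[\S3]{CCMT}}]\label{theorem:Gromov}
Let a group $G$ without non-abelian free subgroups act isometrically on $\HH$ with unbounded orbits.
Then either $G$ fixes a point of its limit set in the boundary of $\HH$, or $G$ preserves the pair of ends of the axis
of a loxodromic element of~$G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:structure}]
Suppose that $G$ is bounded. By Proposition~\ref{proposition:bounded}, either~(b) holds, or $G\subset\Aut(S_h)$ for some $h\in\VVV$.
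In the latter case $G$ preserves a point $P\in S_h$ of degree $3$, by Proposition~\ref{proposition:linear} and Lemma~\ref{lemma:elements}(ii).
So $G$ also fixes $h'=2h-e_P\in\VVV$. Since $\partial h'=-\partial h$, one of the surfaces $S_h$ and $S_{h'}$ is isomorphic to $S$.
Hence $G$ is conjugate to a subgroup of $\Aut(S)$, and~(a) holds by Proposition~\ref{proposition:linear}.

Suppose that $G$ is unbounded. Its limit set consists of limits of points $gH$, and hence of isotropic rays in $\NNN$.
Assume that $G$ preserves such a ray. If the ray is irrational, we apply Proposition~\ref{proposition:irrational}.
Otherwise $G$ fixes the primitive vector of $\MMM$ on this ray, and we apply Proposition~\ref{proposition:rational}. In both cases~(c) holds.

By Theorem~\ref{theorem:Gromov}, the only other possibility is that some $g\in G$ interchanges the ends $\RR_{>0}\xi$ and $\RR_{>0}\xi'$
of the axis of a loxodromic element of $G$. That element multiplies $\xi$ by a number different from $1$, so $\xi$ is irrational.
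We may take $\xi'=g\xi$. Then $g^2\xi\cdot\xi'=\xi'\cdot\xi$, so $g^2\xi=\xi$.
By Lemma~\ref{lemma:irrational-kernel} the order of $g$ is finite. It is even, which contradicts Corollary~\ref{corollary:orders}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
To prove~(ii), we go through the cases of Theorem~\ref{theorem:structure}. Case~(a) is covered by Proposition~\ref{proposition:linear}.
The other cases are clear, except when $G/N\cong\ZZ^2$. Then $G$ is generated by $N$ and two elements $g_1$, $g_2$.
Their commutator is central of order dividing $3$, so $g_1$ commutes with $g_2^3$.
Thus $N$, $g_1$, and $g_2^3$ generate a normal abelian subgroup of index~$3$.

To prove~(i), suppose that $fgf^{-1}=g^{-1}$. The group generated by $f$ and $g$ is solvable,
so by~(ii) it has a normal abelian subgroup $B$ of index $1$ or $3$. The image of $g$ in the quotient equals its own inverse, so $g\in B$.
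Since $f^3\in B$, we get $g=f^3gf^{-3}=g^{-1}$. Hence $g=1$ by Corollary~\ref{corollary:orders}.

Under the assumptions of~(iii), the group $G$ falls under case~(a) or~(b) of Theorem~\ref{theorem:structure}, and only~(a) needs an argument.
An element of $\Aut(S)$ of prime order different from $3$ lies in $\ker\nu$. So it lifts to an element of $A$ of reduced norm $1$,
and this lift is a root of unity. It must then lie in $\KK$, which is absurd.
By Lemma~\ref{lemma:elements}(i), the group $G$ has exponent dividing $3$ and is abelian.
For a cubic extension $\LL/\KK$, the $3$-torsion subgroup of $\LL^*/\KK^*$ has order at most $3$ by Kummer theory.
So $|G|$ divides $9$ by Proposition~\ref{proposition:linear}.
\end{proof}

We conclude with the sharpness claims made in the introduction.

\begin{example}\label{example:sharp}
By Wedderburn's theorem the algebra $A$ is cyclic. So it contains a cyclic cubic extension $\LL$ of $\KK$ and an element $u$ with $u^3\in\KK^*$
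such that conjugation by $u$ induces a generator $\sigma$ of $\Gal(\LL/\KK)$. They generate a solvable subgroup
$(\LL^*/\KK^*)\rtimes\mumu_3$ of $\Aut(S)$. The field $\KK$ is infinite, since $\Br(\KK)\neq 0$, and hence so is $\LL^*/\KK^*$.
If the class of $\lambda\in\LL^*$ is fixed by $\sigma$, then it is determined by $\sigma(\lambda)/\lambda$, which is a cubic root of unity.
So $\sigma$ fixes at most three classes, and our subgroup is not abelian.
Thus the index $3$ in Theorem~\ref{theorem:main}(ii) occurs for every $S$.

If $\operatorname{char}\KK=3$, then $\KK(u)$ is purely inseparable over $\KK$, and $\KK(u)^*/\KK^*$ is an infinite subgroup of $\Aut(S)$ of exponent $3$.
So the conclusion of Theorem~\ref{theorem:main}(iii) fails for every non-trivial Severi--Brauer surface in characteristic~$3$.
\end{example}

\end{document}
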